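# A short proof of the classification of group code structures on affine-invariant codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernal, del Río and Simón determined the groups $G$ for which a non-trivial affine-invariant code is a left ideal, or a two-sided ideal, of the group algebra of $G$. The hard step is to show that certain semilinear maps are linear. We do this in two paragraphs of linear algebra, valid over any field and in any dimension, and obtain a short proof of the full theorem.

## 1. The theorem

### Definitions

Let $F$ be a finite field of characteristic $p$, and let $K=\mathbb F_{p^m}$. A *code* is a subspace $C$ of $F^K$. Permutations of $K$ act on $F^K$ by permuting the standard basis $(e_x)_{x\in K}$, and $\operatorname{PAut}(C)$ is the group of those that preserve $C$.

The code $C$ is *affine-invariant* if every word of $C$ has coordinate sum zero and $\operatorname{PAut}(C)$ contains all maps $x\mapsto sx+t$ with $s\in K^*$ and $t\in K$. In particular, $\operatorname{PAut}(C)$ is then 2-transitive. The *trivial* affine-invariant codes are the zero code, the code of constant words, and the code of all words with sum zero.

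For a group $G$, we call $C$ a *left $G$-code* (respectively, a *$G$-code*) if some bijection $K\to G$, extended linearly, carries $C$ onto a left (respectively, two-sided) ideal of $FG$.

Let $V$ be a vector space over a field $k$, and let $\tau\in\operatorname{Aut}(k)$. A map $f:V\to V$ is *$\tau$-semilinear* if it is additive and $f(cv)=\tau(c)f(v)$ for all $c\in k$ and $v\in V$.

### The permutation group

Fix a non-trivial affine-invariant code $C$. Two integers are attached to it.

- $a$ is the least divisor $d$ of $m$ such that $\operatorname{PAut}(C)$ contains every $\mathbb F_{p^d}$-linear bijection of $K$.
- $b$ is the least $d\ge1$ such that the set $\{0\le i<p^m-1:\sum_x w_xx^i=0\text{ for all }w\in C\}$ is stable under multiplication by $p^d$ modulo $p^m-1$. Here $0^0=1$.

Put $k=\mathbb F_{p^a}$. The classification is formulated in terms of the following earlier result.

**Theorem (Berger and Charpin [1, Corollary 2]).** *We have $b\mid a$, and $\operatorname{PAut}(C)$ is generated by the translations of $K$, the group $\operatorname{GL}_k(K)$ of $k$-linear bijections of $K$, and $\operatorname{Gal}(K/\mathbb F_{p^b})$.*

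Let $\Gamma=\mathcal G_{a,b}$ be the group of bijections of $K$ that are $\tau$-semilinear for some $\tau\in\operatorname{Gal}(k/\mathbb F_{p^b})$. Every such $\tau$ extends to an automorphism of $K$, so $\Gamma=\operatorname{GL}_k(K)\operatorname{Gal}(K/\mathbb F_{p^b})$. Write $(x,f)$ for the permutation $y\mapsto x+f(y)$. Since $\Gamma$ normalizes the group of translations, the Berger–Charpin theorem reads

$$\operatorname{PAut}(C)=\{(x,f):x\in K,\ f\in\Gamma\}.\tag{1}$$

### Statement

For a map $\alpha:K\to\Gamma$, put

$$\mathcal I_\alpha=\{(x,\alpha(x)^{-1}):x\in K\},\qquad \beta(x,y)=\alpha(x)^{-1}(y)-y,$$

and consider the condition

$$\alpha(x+y)=\alpha\big(\alpha(y)(x)\big)\,\alpha(y)\qquad\text{for all }x,y\in K.\tag{2}$$

**Theorem 1 (Bernal, del Río and Simón [3, Theorem 11]).** *Let $C$ be a non-trivial affine-invariant code and let $G$ be a finite group.*

*(a) $C$ is a left $G$-code if and only if $G\cong\mathcal I_\alpha$ for some $\alpha:K\to\Gamma$ satisfying (2).*

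*(b) $C$ is a $G$-code if and only if $G\cong\mathcal I_\alpha$ for some $\alpha:K\to\operatorname{GL}_k(K)$ satisfying (2) for which $\beta$ is $k$-bilinear.*

## 2. Previous work and what is new

Given (1), part (a) and the "if" half of (b) are formal. The difficulty lies in the "only if" half of (b): formula (1) supplies semilinear maps, and they must be shown to be linear.

The only previous proof I know is that of [3]. Numbering and comparisons here refer to its arXiv version; I have not had access to the full text of the journal version. That proof handles the difficulty in four stages.

1. Sylow's theorem shows that $\sum_{g\in P}\operatorname{Im}(g-1)\ne K$ for every $p$-subgroup $P$ of $\operatorname{GL}_k(K)$.
2. A choice of transversal and a covering argument give $p^a\le(a/b)^2$. This leaves $p=2$, $b=1$ and $a\in\{2,4\}$.
3. An analysis of the cosets in these equality cases gives $m=a$.
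4. Lengths 4 and 16 are excluded by separate arguments.

**The new contribution is Lemma 2 below and its proof.** It replaces all four stages, apart from a short remark on length 4, where the lemma really fails. It uses no group theory and no case distinction on the characteristic or the degree of the field. It is also more general than the step it replaces, since it assumes neither finiteness, nor invertibility, nor an associative law.

Identity (3) below is equation (5) of [3]. There it is combined with a root count at the very end, to exclude $\mathbb F_{16}$. The observation here is that, together with the independence of field automorphisms, this identity shows at the outset that a non-linear family has only two members.

The passage from permutation groups to group laws in Section 4 is standard. See [2] for codes, and [4, 5, 6] for regular affine groups, radical rings and braces. We prove what we need of it. The only result about codes that we import is the Berger–Charpin theorem, which is also the starting point of [3].

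## 3. The linearity lemma

In this section $k$ is any field and $V$ is any vector space over $k$. We use Dedekind's independence of automorphisms in the following form.

**(D)** *If $f_1+\dots+f_n=0$, where $f_i:V\to V$ is $\tau_i$-semilinear and the $\tau_i$ are distinct, then every $f_i$ is zero.*

Indeed, for $v\in V$ and a linear form $\ell$ on $V$, evaluating at $cv$ gives $\sum_i\tau_i(c)\,\ell(f_i(v))=0$ for all $c\in k$. By Dedekind's lemma, every $\ell(f_i(v))$ is zero. For finite $k$, the only case needed for Theorem 1, this is immediate: the $\tau_i(c)$ are distinct monomials in $c$ of degree less than $|k|$.

Thus a sum of semilinear maps has a well-defined *$\tau$-component* for each automorphism $\tau$.

**Lemma 2.** *Suppose that $V$ has more than four elements. Let $\beta:V\times V\to V$ be a map such that all the maps*

$$\lambda_x:y\mapsto y+\beta(x,y),\qquad \rho_y:x\mapsto x+\beta(x,y)$$

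*are semilinear, each with respect to its own automorphism of $k$. Then they are all linear. Equivalently, $\beta$ is bilinear.*

*Proof.* By symmetry it suffices to treat the maps $\lambda_x$. Suppose that some $\lambda_u$ is not linear. Then $\lambda_u$ is non-zero and $\tau$-semilinear with $\tau\ne1$. Since every $\rho_y$ is additive, $\beta$ is additive in its first variable, and so

$$\lambda_x+\lambda_{u-x}=\mathrm{id}+\lambda_u\qquad\text{for all }x\in V.\tag{3}$$

The right side has two non-zero components, $\mathrm{id}$ and $\lambda_u$. Each summand on the left has at most one. By (D), those two summands are $\mathrm{id}$ and $\lambda_u$ in some order. Hence $\lambda_x\in\{\mathrm{id},\lambda_u\}$ for every $x$.

Choose $y$ with $\lambda_u(y)\ne y$. Then the map $\delta:x\mapsto\beta(x,y)=\lambda_x(y)-y$ takes exactly two values. The map $\rho_y=\mathrm{id}+\delta$ is $\sigma$-semilinear for some $\sigma$, which gives

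$$(\sigma(c)-c)\,x=\delta(cx)-\sigma(c)\,\delta(x)\qquad(c\in k,\ x\in V).$$

For fixed $c$, the right side takes at most four values as $x$ varies. Since $|V|>4$, this forces $\sigma(c)=c$. So $\delta$ is linear, and its image is a $k$-subspace with two elements. Therefore $k=\mathbb F_2$, contradicting $\tau\ne1$. $\square$

## 4. Proof of Theorem 1

We return to the notation of Section 1.

### Group laws

For a binary operation $\circ$ on $K$, write $L_x(y)=x\circ y=R_y(x)$. Call a group law $\circ$ on $K$ *left admissible* if every $L_x$ lies in $\operatorname{PAut}(C)$, and *admissible* if every $R_y$ does too.

A subspace of $FG$ is a left (right) ideal exactly when it is stable under left (right) multiplication by the elements of $G$. So $C$ is a left $G$-code (a $G$-code) exactly when $G\cong(K,\circ)$ for some left admissible (admissible) law $\circ$.

Transporting a law along a translation conjugates its multiplication maps by that translation, which lies in $\operatorname{PAut}(C)$. We may therefore restrict to laws with identity element $0$.

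### Part (a)

Given any map $\alpha:K\to\Gamma$, put $\lambda_x=\alpha(x)^{-1}$ and

$$x\circ y=x+\lambda_x(y)=x+y+\beta(x,y).\tag{4}$$

Then $L_x=(x,\lambda_x)$, so $\mathcal I_\alpha=\{L_x:x\in K\}$ and $L_xL_y=(x\circ y,\lambda_x\lambda_y)$. Hence the finite set $\mathcal I_\alpha$ is a group if and only if $\lambda_{x\circ y}=\lambda_x\lambda_y$ for all $x,y$. Taking inverses and substituting $y=\alpha(x)(z)$ turns this condition into

$$\alpha(x+z)=\alpha\big(\alpha(x)(z)\big)\,\alpha(x)\qquad\text{for all }x,z,$$

which is (2).

If (2) holds, the bijection $x\mapsto L_x$ from $K$ to the group $\mathcal I_\alpha$ satisfies $L_{x\circ y}=L_xL_y$. So $(K,\circ)$ is a group isomorphic to $\mathcal I_\alpha$. Its identity is $0$, because $x\circ0=x$, and it is left admissible by (1).

Conversely, let $\circ$ be a left admissible law with identity $0$. Since $L_x(0)=x$, formula (1) gives $L_x=(x,\lambda_x)$ with $\lambda_x\in\Gamma$. Thus $\circ$ has the form (4), with $\alpha(x)=\lambda_x^{-1}$. The left multiplications of a group form a group, so (2) holds.

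The left admissible laws with identity $0$ are therefore exactly the laws (4) with $\alpha$ satisfying (2), and for these $(K,\circ)\cong\mathcal I_\alpha$. This proves (a).

### Part (b)

Take such a law. It suffices to show that it is admissible if and only if $\beta$ is $k$-bilinear, because bilinearity also implies that $\alpha$ takes values in $\operatorname{GL}_k(K)$.

By (4), $R_y(x)=y+\rho_y(x)$, where $\rho_y(x)=x+\beta(x,y)$. Each $\rho_y$ is a bijection fixing $0$. So, by (1), the law is admissible if and only if every $\rho_y$ lies in $\Gamma$.

If $\beta$ is bilinear, then $\rho_y\in\operatorname{GL}_k(K)\subseteq\Gamma$ for all $y$. Conversely, suppose that every $\rho_y$ lies in $\Gamma$. So does every $\lambda_x$, and if $|K|>4$, Lemma 2 shows that $\beta$ is bilinear.

If $|K|\le4$, the same conclusion holds because every element of $\Gamma$ is linear. Otherwise $k=K=\mathbb F_4$ and $\Gamma$ contains $x\mapsto x^2$, which is a transposition. Being 2-transitive, $\operatorname{PAut}(C)$ then contains every transposition. As $C$ is non-trivial, it has a word $w$ with $w_s\ne w_t$ for some $s,t$, and so it contains

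$$w-(s\ t)w=(w_s-w_t)(e_s-e_t).$$

By 2-transitivity, $C$ contains every $e_x-e_y$. It is then the code of all words with sum zero, contrary to non-triviality. $\square$

**Remark.** Lemma 2 fails for $V=k=\mathbb F_4$. Take $\beta(x,y)=(x+x^2)(y+y^2)$. Each $\lambda_x$ and each $\rho_y$ is either the identity or the squaring map, and both occur. So the exception at four elements is necessary.
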